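\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zz}{\bm{z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ad}{ad}

\title[A recursion for the $b$-conjecture]
{A triangular recursion and polynomiality in the $b$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jack symmetric functions; $b$-conjecture; Laplace--Beltrami operator}
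\subjclass[2020]{05E05}

\begin{document}

\begin{abstract}
The $b$-conjecture of Goulden and Jackson concerns the power-sum coefficients
$h^\tau_{\mu,\nu}(\beta)$ of the logarithm of a triple sum of Jack symmetric
functions. Do\l{}\k{e}ga and F\'eray proved that these coefficients are
polynomials in $\beta$ over $\QQ$, of degree at most
$2+n-\ell(\mu)-\ell(\nu)-\ell(\tau)$.

We give a short elementary proof of their theorem. An operator that is diagonal
in the Jack basis acts on the triple sum in the same way through each alphabet.
For suitable operators this is a triangular recursion for the logarithm, and one
induction yields both polynomiality and the degree bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack symmetric functions}
The symmetric functions $J_\la=J_\la^{(\al)}$ of Jack \cite{Jack} are indexed by
partitions and depend on a parameter $\al$. Up to normalization, they are the
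Schur functions at $\al=1$ and the zonal polynomials at $\al=2$. Their basic
theory is due to Stanley \cite{Stanley} and Macdonald \cite{Macdonald}. At the
two special values they encode the enumeration of maps on surfaces, and Goulden
and Jackson \cite{GJ} predicted that this connection persists for every $\al$.

\subsection{The $b$-conjecture and the polynomiality theorem}
Take three alphabets $\xx,\yy,\zz$, put $\beta=\al-1$, and consider
\[
\Phi=\sum_{\la}t^{|\la|}\,
\frac{J_\la(\xx)J_\la(\yy)J_\la(\zz)}{\langle J_\la,J_\la\rangle}.
\]
The scalar product is recalled in Section~\ref{sec:prelim}; the denominator is
also the product of the two $\al$-hook polynomials of $\la$
\cite[Theorem 5.8]{Stanley}. Rational functions $h^\tau_{\mu,\nu}(\beta)$ are
defined by the power-sum expansion
\begin{equation}\label{eq:def}
\al\log\Phi=\sum_{n\ge1}\frac{t^n}{n}\sum_{\mu,\nu,\tau\vdash n}
h^\tau_{\mu,\nu}(\beta)\,p_\mu(\xx)p_\nu(\yy)p_\tau(\zz).
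\end{equation}
They count rooted hypermaps with degree distributions $\mu,\nu,\tau$, on
orientable surfaces when $\beta=0$ and on arbitrary surfaces when $\beta=1$.

\begin{conjecture}[$b$-conjecture \cite{GJ}]
Each $h^\tau_{\mu,\nu}(\beta)$ belongs to $\mathbb N[\beta]$, and is the
generating polynomial of these hypermaps for a statistic that vanishes exactly
on the orientable ones.
\end{conjecture}

The purpose of this paper is to give a simple proof of the main theorem of
\cite{DF17}.

\begin{theorem}[Do\l{}\k{e}ga--F\'eray]\label{thm:main}
Let $n\ge1$ and $\mu,\nu,\tau\vdash n$. Then
$h^\tau_{\mu,\nu}(\beta)\in\QQ[\beta]$, and
\[
\deg h^\tau_{\mu,\nu}\le 2+n-\ell(\mu)-\ell(\nu)-\ell(\tau).
\]
In particular, $h^\tau_{\mu,\nu}=0$ when the right-hand side is negative.
\end{theorem}

The degree assertion is an upper bound, as it is in the proof in \cite{DF17}.
Equality can fail. For instance, $h^{(3,1)}_{(2,2),(2,2)}$ is constant by the
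theorem, and it vanishes at $\beta=0$ because no product of two double
transpositions in $S_4$ is a $3$-cycle.

\subsection{Diagonal operators}
We regard symmetric functions as polynomials in the power sums
$p_1,p_2,\dots$, and set
\[
\partial_i=i\frac{\partial}{\partial p_i},\qquad p_i^\perp=\al\,\partial_i .
\]
For a partition $\sigma$, the symbols $p_\sigma$, $\partial_\sigma$ and
$p_\sigma^\perp$ denote products over the parts of $\sigma$. A \emph{word} is an
operator
\[
w=\al^a\,p_\rho\,p_\sigma^\perp,
\]
where $a\ge0$ is an integer and $\rho,\sigma$ are partitions, possibly empty.
Its \emph{degree} is its number of letters,
$\deg w=a+\ell(\rho)+\ell(\sigma)$. It is \emph{balanced} if $|\rho|=|\sigma|$.
Our tool is the following statement.

\begin{proposition}\label{prop:operators}
For every $k\ge1$ there is an operator $C_k$ such that:
\begin{enumerate}
\item[(i)] every $J_\la$ is an eigenvector of $C_k$;
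\item[(ii)] $C_k$ is a $\QQ$-linear combination of balanced words of degree at
most $k+1$;
\item[(iii)] the word $p_1^kp_k^\perp$ has coefficient $k+1$ in this
combination.
\end{enumerate}
\end{proposition}

The combinations are infinite. The first two are
\begin{align*}
C_1&=2\sum_{i\ge1}p_ip_i^\perp,\\
C_2&=3\sum_{i,j\ge1}\big(p_ip_jp_{i+j}^\perp+p_{i+j}p_i^\perp p_j^\perp\big)
+(\al-1)\sum_{i\ge1}(3i-1)\,p_ip_i^\perp .
\end{align*}

Here is how the proposition is used. Write $\Phi=e^{H/\al}$. By (i), applying
$C_k$ to $\Phi$ in $\xx$ or in $\yy$ gives the same result; the eigenvalues are
never needed. The factor $\al$ in $p_i^\perp$ cancels the $1/\al$ in the
exponent, so by (ii) we obtain a differential equation for $H$ whose
coefficients are polynomial in $\al$. By (iii), these equations can be solved
for the coefficients of $H$ one after another, dividing only by integers.

\subsection{Related work}
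The proof in \cite{DF17} has three stages. Poles at $\al\ne0$ are excluded by
the polynomiality of Jack connection coefficients, a theorem of \cite{DF16}. The
pole at $\al=0$ is excluded by a strong factorization property of Jack
polynomials, together with cumulant estimates for hook products. The degree
bound is then deduced from La Croix's thesis \cite{LaCroix}. We use none of
these results, and we do not reprove the factorization property.

Mozgovoy \cite[Theorems 3.9 and 3.10]{Mozgovoy} recently obtained the stronger
conclusion $h^\tau_{\mu,\nu}\in\mathbb Z[\beta]$ by geometric arguments. He
works in the equivariant cohomology of Hilbert schemes of points, with the
Nakajima--Grojnowski operators, localization, and the identification of
fixed-point classes with Jack functions. Our proof needs no geometry, but it
gives neither integrality nor positivity.

The operators $C_k$ are known. Up to normalization they are Cartan generators of
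the affine Yangian of $\mathfrak{gl}_1$ in its Fock representation
\cite{SV,Tsymbaliuk}. The commutators $E_k$ from which we build them are central
in the work of Chapuy and Do\l{}\k{e}ga \cite{CD}, who derive differential
equations for $\log\Phi$, and positivity, when one alphabet is specialized.
The closest work to ours is that of Thibon \cite[Section 5]{Thibon}. It contains
the same construction of $C_k$, our Lemma~\ref{lem:diagonal} with the same
proof, and a path formula from which (ii) and (iii) can be read off. Thibon
combines these operators with results on Jack characters to reprove
polynomiality for the structure constants, which involve no logarithm; for the
degree of the connected coefficients he quotes Theorem~\ref{thm:main}. We claim
no novelty for Proposition~\ref{prop:operators}, and prove it in full so that
the paper is self-contained.

Induction on $|\mu|-\ell(\mu)$ goes back to Farahat and Higman \cite{FH}.
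Ben Dali \cite{BD23} used it, starting from $\mu=(1^n)$ and relying on
\cite{CD}, to prove integrality of the connection coefficients. In \cite{BD24}
he obtained other differential equations, for an extension of $\Phi$ and for its
logarithm. What we believe to be new is the argument of
Section~\ref{sec:poly}, which carries out such an induction directly on the
logarithm.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} states the three classical facts about Jack polynomials
that we assume. Proposition~\ref{prop:operators} is proved in
Section~\ref{sec:operators}, and Theorem~\ref{thm:main} in
Section~\ref{sec:poly}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
A partition $\mu$ has size $|\mu|$, length $\ell(\mu)$, largest part $\mu_1$,
and $m_i(\mu)$ parts equal to $i$. We put
$z_\mu=\prod_i i^{m_i(\mu)}m_i(\mu)!$, and write $\mu\cup\nu$ for the union of
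multisets of parts. The \emph{rank}
\[
\rk\mu=|\mu|-\ell(\mu)
\]
is nonnegative, is additive under $\cup$, and satisfies $\mu_1\le\rk\mu+1$.

The box $\square$ in row $i$ and column $j$ has \emph{content}
$\ct(\square)=\al(j-1)-(i-1)$. The notation $\la+\square$ stands for a partition
whose diagram is that of $\la$ with the box $\square$ added.

\subsection{Jack polynomials and the Laplace--Beltrami operator}
Let $\Lambda=\QQ(\al)[p_1,p_2,\dots]$, with the scalar product
$\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu\al^{\ell(\mu)}$. Then
$p_i^\perp$ is adjoint to multiplication by $p_i$, and
\begin{equation}\label{eq:heis}
p_i^\perp p_j=p_jp_i^\perp+i\al\,\delta_{ij}.
\end{equation}
The Laplace--Beltrami operator is
\begin{equation}\label{eq:D}
D=\frac12\sum_{i,j\ge1}p_ip_j\partial_{i+j}
+\frac{\al-1}2\sum_{i\ge1}(i-1)p_i\partial_i
+\frac\al2\sum_{i,j\ge1}p_{i+j}\partial_i\partial_j .
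\end{equation}
We use the following facts from \cite{Stanley}; see also
\cite[Chapter VI]{Macdonald}.
\begin{enumerate}
\item[(J1)] The $J_\la$ form an orthogonal basis of $\Lambda$. Each $J_\la$ is a
combination of the $p_\mu$ with $|\mu|=|\la|$, in which $p_1^{|\la|}$ has
coefficient $1$ \cite[Theorem 1.1]{Stanley}.
\item[(J2)] $DJ_\la=\big(\sum_{\square\in\la}\ct(\square)\big)J_\la$
\cite[Theorem 3.1 and its proof]{Stanley}.
\item[(J3)] $p_1J_\la$ is a $\QQ(\al)$-linear combination of the
$J_{\la+\square}$. This is the support of the one-box Pieri rule
\cite[Proposition 5.3 and Theorem 6.1]{Stanley}.
\end{enumerate}
In (J1), Stanley uses the equivalent normalization $[x_1\cdots x_n]J_\la=n!$ for
$\la\vdash n$. In (J2), his operator in $N$ variables acts in degree $n$ as
$D+(N-1)n$.

Computing the reproducing kernel of the scalar product in the two orthogonal
bases $(J_\la)$ and $(p_\mu)$ gives the Cauchy identity
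\begin{equation}\label{eq:cauchy}
\sum_\la u^{|\la|}\frac{J_\la(\yy)J_\la(\zz)}{\langle J_\la,J_\la\rangle}
=\exp\Big(\sum_{n\ge1}\frac{u^n\,p_n(\yy)p_n(\zz)}{\al n}\Big).
\end{equation}

\section{Construction of the diagonal operators}\label{sec:operators}

Write $\ad_A(B)=[A,B]$, and let $p_1$ also denote multiplication by $p_1$. We
define
\[
E_k=\ad_D^{\,k}(p_1)\quad(k\ge0),\qquad
C_k=[\partial_1,E_{k+1}]\quad(k\ge1).
\]
In each sum of words below, the degree is bounded and $|\rho|-|\sigma|$ is
constant. Such a sum has finitely many words with a given $\sigma$. It therefore
acts on $\Lambda$, and products of such sums can be expanded term by term.

\subsection{Preliminary results}
The next three lemmas correspond to the three assertions of
Proposition~\ref{prop:operators}.

\begin{lemma}\label{lem:diagonal}
For every $k\ge0$, the operator $[\partial_1,E_k]$ is diagonal in the Jack
basis.
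\end{lemma}

\begin{proof}
By (J3), we may write
$p_1J_\la=\sum_\square\gamma_{\la,\square}J_{\la+\square}$. Then (J2) gives
\[
E_kJ_\la=\sum_\square\ct(\square)^k\,\gamma_{\la,\square}\,J_{\la+\square}.
\]
By adjointness and orthogonality, $\partial_1J_\la$ is a combination of Jack
functions indexed by $\la$ with one box removed.

Let $\kappa\ne\la$. A contribution to the coefficient of $J_\kappa$ in
$\partial_1E_kJ_\la$ or in $E_k\partial_1J_\la$ comes from adding one box and
removing a different one. In either order, the added box must be the unique box
$\square$ of $\kappa\setminus\la$. So, if there is any contribution, the
coefficient of $J_\kappa$ in $[\partial_1,E_k]J_\la$ is $\ct(\square)^k$ times
its coefficient in $[\partial_1,p_1]J_\la=J_\la$. That coefficient is zero.
\end{proof}

\begin{lemma}\label{lem:bracket}
If $w$ and $w'$ are words, then $\al^{-1}[w,w']$ is an integer combination of
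words of degree at most $\deg w+\deg w'-2$. For each of these words, the
quantities $|\rho|-|\sigma|$ and $\ell(\rho)-\ell(\sigma)$ are the sums of the
corresponding quantities for $w$ and $w'$.
\end{lemma}

\begin{proof}
In $ww'$ and in $w'w$, move all letters $p_i^\perp$ to the right using
\eqref{eq:heis}. The term in which all letters survive is the same in both
products, and cancels. In every other term, $j\ge1$ pairs $p_i^\perp,p_i$ have
been replaced by $i\al$. After division by $\al$, such a term is an integer
multiple of a word of degree $\deg w+\deg w'-j-1$. Removing a pair changes
neither $|\rho|-|\sigma|$ nor $\ell(\rho)-\ell(\sigma)$.
\end{proof}

Let $S=\frac12\sum_{i,j\ge1}p_ip_j\partial_{i+j}$ be the first summand of $D$.
Set
\[
P=\sum_{m\ge1}p_mu^m,\qquad
U_k=\sum_{m\ge1}\big([u^{m+1}]P^k\big)\,\partial_m\quad(k\ge1).
\]

\begin{lemma}\label{lem:leading}
For every $k\ge1$ we have $[S,U_k]=U_{k+1}$.
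\end{lemma}

\begin{proof}
The operators $S$ and $U_k$ are derivations of $\Lambda$. Hence both sides are
derivations, and it suffices to compare them on $P$, coefficientwise in $u$.
With $\theta=u\,\frac{d}{du}$, the definitions say that
\[
SP=\theta(P^2/2)=P\,\theta P,\qquad U_kP=\theta(P^k/u).
\]
Since $\theta$ commutes with $S$ and $U_k$,
\[
[S,U_k]P
=\theta\Big(\frac{kP^{k}\,\theta P}{u}-P\,\theta\Big(\frac{P^k}{u}\Big)\Big)
=\theta\Big(\frac{P^{k+1}}{u}\Big)=U_{k+1}P.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:operators}}

\begin{proof}
Assertion (i) is Lemma~\ref{lem:diagonal}.

By \eqref{eq:D}, the operator $\al D$ is a $\QQ$-linear combination of balanced
words of degree at most $3$. We have $E_0=p_1$ and
$E_{k+1}=\al^{-1}[\al D,E_k]$. By Lemma~\ref{lem:bracket} and induction, $E_k$
is a $\QQ$-linear combination of words of degree at most $k+1$ with
$|\rho|=|\sigma|+1$. The operator $C_k$ is obtained from $E_{k+1}$ by
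differentiating the factor $p_\rho$ of each word with respect to $p_1$. This
proves (ii).

For (iii), it remains to show that $p_1^{k+1}p_k^\perp$ has coefficient $1$ in
$E_{k+1}=\ad_D^{\,k}(E_1)$. Only the last summand of \eqref{eq:D} fails to
commute with $p_1$, and it gives
\[
E_1=\al\sum_{m\ge1}p_{m+1}\partial_m=\al U_1.
\]
The quantity $\ell(\rho)-\ell(\sigma)$ equals $0$ on $E_1$, and equals $1,0,-1$
on the three summands of $\al D$. By Lemmas~\ref{lem:bracket}
and~\ref{lem:leading}, the part of $E_{k+1}$ on which it equals $k$ is
\[
\ad_S^{\,k}(E_1)=\al U_{k+1}=\sum_{m\ge1}\big([u^{m+1}]P^{k+1}\big)\,p_m^\perp .
\]
The summand with $m=k$ is $p_1^{k+1}p_k^\perp$.
\end{proof}

\section{Polynomiality and the degree bound}\label{sec:poly}

\subsection{Words and the logarithm}
From now on $p_i,q_i,r_i$ denote the power sums of $\xx,\yy,\zz$, respectively.
We set $t=1$, which loses no information, and view $\Phi$ as a formal series in
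the $p_i$. By \eqref{eq:def},
\[
H:=\al\log\Phi=\sum_{\mu\ne\emptyset}H_\mu\,p_\mu,\qquad
H_\mu=\frac1{|\mu|}\sum_{\nu,\tau\vdash|\mu|}
h^\tau_{\mu,\nu}(\al-1)\,q_\nu r_\tau .
\]
Let $\FF_d$ be the space of polynomials over $\QQ$ in
$\al,q_1,q_2,\dots,r_1,r_2,\dots$ of total degree at most $d$, where \emph{every
one of these variables has degree $1$}. Call a nonempty partition $\mu$
\emph{good} if
\[
H_\mu\in\FF_{\rk\mu+2}.
\]
Theorem~\ref{thm:main} says exactly that all nonempty partitions are good.

\begin{lemma}\label{lem:base}
We have $H_{(1^n)}=q_nr_n/n$. In particular, $(1^n)$ is good.
\end{lemma}

\begin{proof}
Set $p_2=p_3=\dots=0$. By (J1), $J_\la(\xx)$ becomes $p_1^{|\la|}$, so $\Phi$
becomes \eqref{eq:cauchy} with $u=p_1$. Now take the logarithm.
\end{proof}

A superscript $p$ or $q$ will indicate the variables in which an operator acts.
Let $w=\al^ap_\rho p_\sigma^\perp$ be a balanced word. Since
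$\partial_i\Phi=\al^{-1}(\partial_iH)\Phi$, the Leibniz rule shows that
$\Phi^{-1}(w^p\Phi)$ is a finite sum of products
\[
\al^{a+\ell(\sigma)-s}\,p_\rho\,
(\partial^p_{\sigma^1}H)\cdots(\partial^p_{\sigma^s}H),
\qquad \sigma^1\cup\dots\cup\sigma^s=\sigma,
\]
with all $\sigma^i$ nonempty. In particular $s\le\ell(\sigma)$, so no negative
power of $\al$ occurs. The same formula holds with $q$ in place of $p$.

Fix a partition $\eta$. The coefficient of $p_\eta$ in $\Phi^{-1}(w^p\Phi)$ is
thus an integer combination of terms
\begin{equation}\tag{P}\label{eq:P}
\al^{a+\ell(\sigma)-s}\,H_{\kappa^1}\cdots H_{\kappa^s},
\qquad \kappa^1\cup\dots\cup\kappa^s\cup\rho=\eta\cup\sigma,
\end{equation}
in which the parts of $\sigma^i$ are among those of $\kappa^i$. The coefficient
of $p_\eta$ in $\Phi^{-1}(w^q\Phi)$ is a sum of terms
\begin{equation}\tag{Q}\label{eq:Q}
\al^{a+\ell(\sigma)-s}\,q_\rho\,
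(\partial^q_{\sigma^1}H_{\kappa^1})\cdots(\partial^q_{\sigma^s}H_{\kappa^s}),
\qquad \kappa^1\cup\dots\cup\kappa^s=\eta .
\end{equation}
Both coefficients vanish unless $|\sigma|\le|\eta|$. Because $|\rho|=|\sigma|$,
additivity of the rank gives
\begin{equation}\label{eq:ranks}
\sum_{i=1}^s\rk\kappa^i=
\begin{cases}
\rk\eta+\ell(\rho)-\ell(\sigma)&\text{in \eqref{eq:P}},\\
\rk\eta&\text{in \eqref{eq:Q}}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:degree}
A term \eqref{eq:P} or \eqref{eq:Q} in which all the $\kappa^i$ are good belongs
to $\FF_{\rk\eta+\deg w}$.
\end{lemma}

\begin{proof}
Such a term is a polynomial. The degrees of the $H_{\kappa^i}$ add up to at most
$2s+\sum_i\rk\kappa^i$. In \eqref{eq:Q}, the factor $q_\rho$ adds $\ell(\rho)$
to this bound and the derivatives subtract $\ell(\sigma)$. By \eqref{eq:ranks},
the total degree is in both cases at most
\[
\big(a+\ell(\sigma)-s\big)+2s+\rk\eta+\ell(\rho)-\ell(\sigma)
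=\rk\eta+a+\ell(\rho)+s .
\]
Since $s\le\ell(\sigma)$, this is at most $\rk\eta+\deg w$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some nonempty partition is not good. Let $d$ be the least rank of
such a partition. Among those of rank $d$, choose $\mu$ with $k=\mu_1$ as large
as possible; this can be done because $\mu_1\le d+1$. By Lemma~\ref{lem:base},
$k\ge2$. Let $\eta$ be obtained from $\mu$ by replacing one part $k$ with $k$
parts equal to $1$, so that
\[
\rk\eta=d-k+1<d.
\]

By Proposition~\ref{prop:operators}(i), the operators $C_k^p$ and $C_k^q$
multiply each summand of $\Phi$ by the same scalar. Hence
\begin{equation}\label{eq:key}
[p_\eta]\;\Phi^{-1}(C_k^p\Phi)=[p_\eta]\;\Phi^{-1}(C_k^q\Phi).
\end{equation}
By Proposition~\ref{prop:operators}(ii), this is a finite $\QQ$-linear relation
among terms \eqref{eq:P} and \eqref{eq:Q} coming from words with
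$a+\ell(\rho)+\ell(\sigma)\le k+1$. By Lemma~\ref{lem:degree}, every term that
involves only good partitions lies in $\FF_{d+2}$. This applies to all terms
\eqref{eq:Q}, since there $\rk\kappa^i\le\rk\eta<d$.

Consider a term \eqref{eq:P} in which some $\kappa^i$ is not good. Then
$\ell(\sigma)\ge s\ge1$. The minimality of $d$ and \eqref{eq:ranks} give
\[
d\le\rk\kappa^i\le d-k+1+\ell(\rho)-\ell(\sigma)
\le d+2-a-2\ell(\sigma)\le d .
\]
Equality holds throughout, so $\rk\kappa^i=d$, $a=0$, $\ell(\sigma)=s=1$ and
$\ell(\rho)=k$. Write $\sigma=(m)$. Then $m=|\rho|\ge k$. On the other hand, $m$
is a part of $\kappa^i$, so $m\le k$ by the choice of $\mu$. Thus $m=k$ and
$\rho=(1^k)$, and the term comes from the word $p_1^kp_k^\perp$.

By Proposition~\ref{prop:operators}(iii), the entire contribution of this word
to the left-hand side of \eqref{eq:key} is
\[
(k+1)\,[p_\eta]\,\big(p_1^k\,\partial^p_kH\big)=(k+1)\,k\,m_k(\mu)\,H_\mu .
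\]
All other terms of \eqref{eq:key} lie in $\FF_{d+2}$, and $(k+1)\,k\,m_k(\mu)$
is a positive integer. Therefore $H_\mu\in\FF_{d+2}$. So $\mu$ is good, which is
a contradiction.
\end{proof}

\begin{example}
For $\mu=(2)$ we have $k=2$ and $\eta=(1,1)$. With $H_{(1)}=q_1r_1$ and
$H_{(1,1)}=q_2r_2/2$, equation \eqref{eq:key} reads
\[
6H_{(2)}+2\beta\,q_2r_2=3q_1^2r_2+3q_2r_1^2+5\beta\,q_2r_2 .
\]
Hence $h^{(2)}_{(2),(1,1)}=h^{(1,1)}_{(2),(2)}=1$ and
$h^{(2)}_{(2),(2)}=\beta$.
\end{example}

\begin{remark}
The polynomiality of the Jack connection coefficients
$z_\tau\al^{\ell(\tau)}[p_\tau q_\mu r_\nu]\Phi$, proved in \cite{DF16} and used
as an input in \cite{DF17}, is here a consequence. Indeed,
$[p_\tau]e^{H/\al}$ is a $\QQ$-linear combination of products
$\al^{-s}H_{\kappa^1}\cdots H_{\kappa^s}$ with $s\le\ell(\tau)$.
\end{remark}

\end{document}
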